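\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Var}{\operatorname{Var}}

\title{On Minimax Rate Optimality of Two-Sample Tests\\ Based on Ball Divergence: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we give a short and elementary proof of the theorem of Banerjee and Ghosh that the permutation test based on ball divergence is minimax rate optimal, with a separation rate that is free of the dimension. We work with the square root of the test statistic. Since this is a norm, the triangle inequality replaces the evaluation of the mean of the statistic and the projection analysis of its variance. The matching lower bound is reduced to the problem of detecting the bias of a coin. Both bounds have explicit constants, hold in finite samples, allow ties among the distances, and apply to generalized distances. Consistency under shrinking alternatives follows at once.
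\end{abstract}

\section{Introduction}

Suppose that we observe two independent samples ${\bf X}_1,\ldots,{\bf X}_n\stackrel{iid}{\sim}F$ and ${\bf Y}_1,\ldots,{\bf Y}_m\stackrel{iid}{\sim}G$ in $\R^d$, and we want to test $H_0:F=G$. \citet{pan} measured the difference between $F$ and $G$ by comparing the probabilities that they assign to random balls, and called this measure the ball divergence. \citet{bg} studied a permutation test based on a modified estimator of it. For sample sizes growing with the dimension, their main result is that the minimax rate of separation in ball divergence is
$$\lambda(n,m)=\big(1/\sqrt n+1/\sqrt m\big)^2,$$
whatever the dimension, and that their test attains this rate. These are Theorems 4.1 and 4.2 of their arXiv preprint, to which all our numbered references and comparisons apply.

The power of a permutation test is often studied through the first two moments of the test statistic \citep[see, e.g.,][]{kbw20,kbw22}, and \citet{bg} took this route. They calculated the mean of their statistic (Lemma A.1). To bound its variance, they wrote it in terms of two-sample U-statistics with up to six arguments, estimated the first order projections of the symmetrized kernels, and controlled the remainder (Lemma A.2). For the lower bound, they estimated the ball divergence between two normal distributions (Lemmas A.5 and A.6) and used Pinsker's inequality. We are not aware of a different proof of their result.

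In this article, we prove the same result without these four lemmas. The triangle inequality lets us replace the empirical probabilities of the balls by their true probabilities, at the cost of a binomial variance. What remains is a sum of terms in $[0,1]$, each depending on only two observations, and its variance is bounded by counting overlapping pairs. For the lower bound, we use two mixtures of the same two separated components, for which the difference in the probabilities of a ball can be read off directly.

The tools are classical. \citet{gretton} applied the triangle inequality to the plug-in estimator of the maximum mean discrepancy, and \citet{ks} built minimax optimal permutation tests on that unsquared statistic. There the norm is fixed in advance, whereas here the balls depend on the data, which is why a second step is needed. Empirical and true probabilities of such balls were also compared by \citet{wang} in their theory of metric distribution functions. Counting overlapping pairs goes back to \citet{hoeffding}. Our bound on the cut-off is a condensed form of the argument of \citet[Lemmas 2.1 and A.3]{bg}, extended to cover ties. The lower bound uses the two-point method of \citet{lecam} with the second moment of the likelihood ratio \citep[see, e.g.,][]{baraud}.

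Section 2 describes the test and states the two lemmas that we need. Section 3 gives the lower and upper bounds and their consequence for shrinking alternatives. Section 4 contains some closing comments, and complete proofs are given in the Appendix.

\section{The test based on ball divergence}

Let $\rho:\R^d\times\R^d\to[0,\infty)$ be any Borel function. The main examples are the $\ell_2$ distance and the generalized distances
$$\varphi_{h,\psi}({\bf x},{\bf y})=h\Big\{\frac1d\sum_{q=1}^d\psi\big(|x^{(q)}-y^{(q)}|^2\big)\Big\}$$
of \citet{sg}, where $h$ and $\psi$ are continuous and increasing with $h(0)=\psi(0)=0$. Write $\B({\bf u},{\bf v})=\{{\bf s}:\rho({\bf s},{\bf u})\le\rho({\bf v},{\bf u})\}$ for the ball centered at ${\bf u}$ that passes through ${\bf v}$. The ball divergence is
$$\Theta_\rho^2(F,G)=\iint\big\{F(\B({\bf u},{\bf v}))-G(\B({\bf u},{\bf v}))\big\}^2\,\big[dF({\bf u})dF({\bf v})+dG({\bf u})dG({\bf v})\big],$$
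and $\Theta_\rho(F,G)$ is its non-negative square root.

To define the test, let $n,m\ge3$ and $N=n+m$, and let $\mathcal U=({\bf U}_1,\ldots,{\bf U}_N)$ be the pooled sample, with the ${\bf X}_i$'s listed first. Let $\mathcal I$ be the set of ordered pairs $(i,j)$ of distinct indices from the same sample. We give $(i,j)$ the weight $w_{ij}=1/\{n(n-1)\}$ if $i,j\le n$, and $w_{ij}=1/\{m(m-1)\}$ if $i,j>n$. These weights add up to $2$. Put $\B_{ij}=\B({\bf U}_i,{\bf U}_j)$, and let $\hat F_{ij}$ and $\hat G_{ij}$ be the empirical distributions of the two samples after ${\bf U}_i$ and ${\bf U}_j$ are removed. The statistic of \citet{bg} is
$$T_{n,m}^\rho=\sum_{(i,j)\in\mathcal I}w_{ij}\hat D_{ij}^2,\qquad\text{where }\hat D_{ij}=\hat F_{ij}(\B_{ij})-\hat G_{ij}(\B_{ij}).$$
For a given $(i,j)$, the reduced sample sizes $(n',m')$ are either $(n-2,m)$ or $(n,m-2)$. So, taking $a_k=1/n'$ for $k\le n$ and $a_k=-1/m'$ for $k>n$, we have
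\begin{equation}\label{linear}
\hat D_{ij}=\sum_{k\ne i,j}a_k\mathbbm 1\{{\bf U}_k\in\B_{ij}\},\qquad
\sum_{k\ne i,j}a_k=0,\qquad
\sum_{k\ne i,j}a_k^2\le\tau:=\frac1{n-2}+\frac1{m-2}.
\end{equation}

For a permutation $\pi$ of $\{1,\ldots,N\}$, let $T_{n,m,\pi}^\rho$ be the statistic computed from $({\bf U}_{\pi(1)},\ldots,{\bf U}_{\pi(N)})$. Given $0<\alpha<1$, the test rejects $H_0$ when $T_{n,m}^\rho$ exceeds
$$c_{1-\alpha}=\inf\Big\{t\in\R:\frac1{N!}\sum_\pi\mathbbm 1\{T_{n,m,\pi}^\rho\le t\}\ge1-\alpha\Big\}.$$
This cut-off is a symmetric function of $\mathcal U$, and at most a fraction $\alpha$ of the permuted statistics exceed it. Since $\mathcal U$ is exchangeable under $H_0$, the test has level $\alpha$. Our first lemma gives a non-random bound on the cut-off. We say that there are no ties if, for each $i$, the numbers $\rho({\bf U}_k,{\bf U}_i)$, $k\ne i$, are distinct.

\begin{lemma}\label{cutoff}
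For every pooled sample, $c_{1-\alpha}\le\tau/\alpha$. If there are no ties, then $c_{1-\alpha}\le\tau/(3\alpha)$.
\end{lemma}

The next lemma is the key step. It shows that on the square root scale, the estimation error has a bound that depends only on the sample sizes.

\begin{lemma}\label{root}
For all $d$, $\rho$, $F$ and $G$, we have $\E\big\{\sqrt{T_{n,m}^\rho}-\Theta_\rho(F,G)\big\}^2\le9\tau$.
\end{lemma}

\section{Behavior of the test for arbitrary sample sizes and dimension}

By these two lemmas, the test is likely to reject $H_0$ once $\Theta_\rho(F,G)$ is a large multiple of $\sqrt\tau$. In this section, we make this precise and show that no test has a better rate.

\subsection{Minimax rate optimality}

Let $\P_{F,G}$ denote the joint distribution of the two samples, and let $\mathcal F(\epsilon)=\{(F,G):\Theta^2_\rho(F,G)>\epsilon\}$. The minimax type II error rate is
$$R_{n,m,d}(\epsilon)=\inf_\phi\sup_{(F,G)\in\mathcal F(\epsilon)}\P_{F,G}(\phi=0),$$
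where $\phi$ runs over all level $\alpha$ tests of $H_0$. \citet{bg} take $\rho=\ell_2$ and write the null hypothesis as $\Theta_{\ell_2}^2(F,G)=0$. This is the same hypothesis, because two Borel probability measures on $\R^d$ satisfy $\Theta_{\ell_2}^2(F,G)=0$ if and only if $F=G$ \citep{pan}. We make no other use of this fact.

A lower bound must exclude trivial choices of $\rho$, such as a constant. The following assumption is enough.
\begin{itemize}
\item[(A)] There are disjoint non-empty Borel sets $A_0$ and $A_1$ such that $\rho({\bf v},{\bf u})<\rho({\bf s},{\bf u})$ for all ${\bf u},{\bf v}\in A_0$ and ${\bf s}\in A_1$.
\end{itemize}
Every metric satisfies (A) with two singletons. For the $\ell_2$ distance, and for $\varphi_{h,\psi}$ with strictly increasing $h$ and $\psi$, one can also take $A_0=[0,1]^d$ and $A_1=[3,4]^d$.

\begin{thm}\label{lower}
Assume (A). For $0<\zeta<1-\alpha$, put $c_0(\alpha,\zeta)=\log\{1+(1-\alpha-\zeta)^2\}/128$. Then $R_{n,m,d}(c\lambda(n,m))\ge\zeta$ for all $n,m,d\ge 1$ and all $0<c<c_0(\alpha,\zeta)$.
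\end{thm}

The matching upper bound needs no assumption on $\rho$, $F$ or $G$.

\begin{thm}\label{upper}
Let $n,m\ge3$ and $d\ge1$. If $\Theta_\rho^2(F,G)>\tau/\alpha$, then
\begin{equation}\label{power}
\P_{F,G}\big(T_{n,m}^\rho\le c_{1-\alpha}\big)\le\frac{9}{\big\{\Theta_\rho(F,G)/\sqrt\tau-1/\sqrt\alpha\big\}^2}.
\end{equation}
In particular, for $0<\zeta<1-\alpha$ and $C_0(\alpha,\zeta)=3(1/\sqrt\alpha+3/\sqrt\zeta)^2$, we have
$$\sup_{(F,G)\in\mathcal F(c\lambda(n,m))}\P_{F,G}\big(T_{n,m}^\rho\le c_{1-\alpha}\big)\le\zeta\quad\text{for all }c>C_0(\alpha,\zeta).$$
\end{thm}

So, $\lambda(n,m)$ is the minimax rate of separation, and the permutation test attains it. Taking $\rho=\ell_2$ gives Theorems 4.1 and 4.2 of \citet{bg}. The latter is stated there as a bound on a limit superior, whereas Theorem~\ref{upper} holds for all sample sizes at which the statistic is defined. No relation among $n$, $m$ and $d$ is required.

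\begin{rem}
The proof of Theorem~\ref{lower} uses mixtures of arbitrary distributions on $A_0$ and $A_1$. Choosing uniform distributions on the two cubes above, we see that for those distances the lower bound holds even if $F$ and $G$ are required to have Lebesgue densities.
\end{rem}

\begin{rem}
The use of mixtures also avoids a gap in the proof of Lemma A.6 in the preprint of \citet{bg}. For univariate normal distributions with unit variance and a small mean difference $\delta>0$, that proof bounds $|\P(|X_1-Y_1|\le|Y_2-Y_1|)-1/2|$ below by a multiple of $\delta$. The event in question says that the product of the independent variables $X_1-Y_2\sim N(\delta,2)$ and $X_1+Y_2-2Y_1\sim N(\delta,6)$ is non-positive. So this quantity equals $2\{\Phi(\delta/\sqrt2)-1/2\}\{\Phi(\delta/\sqrt6)-1/2\}$, where $\Phi$ is the standard normal distribution function, and it is only of order $\delta^2$.
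\end{rem}

\subsection{Performance under shrinking alternatives}

The bound \eqref{power} involves $d$, $\rho$, $F$ and $G$ only through $\Theta_\rho(F,G)$. Hence all of them may vary with the sample sizes.

\begin{thm}\label{shrink}
Fix $0<\alpha<1$. Along any sequence of choices of $(n,m,d,\rho,F,G)$ for which $\Theta_\rho^2(F,G)/\lambda(n,m)\to\infty$, the power of the level $\alpha$ test based on $T_{n,m}^\rho$ tends to one.
\end{thm}

For $\rho=\ell_2$ and $\rho=\varphi_{h,\psi}$, this gives Theorems 4.3 and 4.4 of \citet{bg}. Keeping $d$, $\rho$, $F$ and $G$ fixed gives their Theorem 2.1 on large sample consistency.

\begin{rem}
If there are no ties almost surely, Lemma~\ref{cutoff} allows us to replace $\alpha$ by $3\alpha$ on the right side of \eqref{power} and in the condition preceding it. Suppose also that $\min\{n,m\}\to\infty$ and $\Theta_\rho^2(F,G)/\lambda(n,m)\to c>1/(3\alpha)$. Since $\limsup\tau/\lambda(n,m)\le1$, the limit superior of the type II error rate is at most $9/(\sqrt c-1/\sqrt{3\alpha})^2\le36c/\{c-1/(3\alpha)\}^2$. This is the bound in Remark 2 of \citet{bg}, with explicit constants.
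\end{rem}

\section{Concluding remarks}

We have proved the minimax rate optimality of the ball divergence test without calculating the mean or the variance of its statistic under the alternative. The upper bound uses only that each set $\B_{ij}$ is determined by two observations and that its probabilities are estimated from the others. The shape of these sets plays no role, which explains why neither the dimension nor the distance function affects the rate.

We have not tried to optimize the constants. Nor have we revisited the separate results of \citet{bg} for fixed sample sizes and diverging dimension, which rest on the concentration of inter-point distances.

\section*{Appendix: Proofs and mathematical details}

We write $T$, $T_\pi$, $\Theta$ and $\lambda$ for $T_{n,m}^\rho$, $T_{n,m,\pi}^\rho$, $\Theta_\rho(F,G)$ and $\lambda(n,m)$, respectively.

\begin{proof}[\bf Proof of Lemma \ref{cutoff}]
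Fix $\mathcal U$ and $(i,j)\in\mathcal I$, and let $\pi$ be a uniform random permutation. The indicators $\xi_k=\mathbbm 1\{{\bf U}_{\pi(k)}\in\B({\bf U}_{\pi(i)},{\bf U}_{\pi(j)})\}$, $k\ne i,j$, are exchangeable. So $p=\E\xi_k^2$ and $p'=\E\xi_k\xi_l$ ($k\ne l$) do not depend on $k$ and $l$, and $p-p'=\P(\xi_k=1,\xi_l=0)\le1/2$ by symmetry. From \eqref{linear},
$$\E\Big(\sum_ka_k\xi_k\Big)^2=(p-p')\sum_ka_k^2+p'\Big(\sum_ka_k\Big)^2\le\frac\tau2.$$
As the weights add up to $2$, we get $\E T_\pi\le\tau$. Markov's inequality gives $\P(T_\pi>\tau/\alpha)\le\alpha$, and hence $c_{1-\alpha}\le\tau/\alpha$.

If there are no ties, the event $\{\xi_k=1,\xi_l=0\}$ specifies one of the six equally likely orderings of the distances of ${\bf U}_{\pi(k)}$, ${\bf U}_{\pi(j)}$ and ${\bf U}_{\pi(l)}$ from ${\bf U}_{\pi(i)}$. Then $p-p'=1/6$, and the bound improves by a factor of $3$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{root}]
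Define $D_{ij}=F(\B_{ij})-G(\B_{ij})$ and $S=\sum_{\mathcal I}w_{ij}D_{ij}^2$. By the definition of ball divergence, $\E S=\Theta^2$.

Given ${\bf U}_i$ and ${\bf U}_j$, the indicators in \eqref{linear} are independent, each with variance at most $1/4$. So $\hat D_{ij}$ has conditional mean $D_{ij}$ and conditional variance at most $\tau/4$. The triangle inequality for the norm $(\sum_{\mathcal I}w_{ij}x_{ij}^2)^{1/2}$ now yields
\begin{equation}\label{first}
\E\big(\sqrt T-\sqrt S\big)^2\le\sum_{(i,j)\in\mathcal I}w_{ij}\,\E\big(\hat D_{ij}-D_{ij}\big)^2\le\frac\tau2.
\end{equation}

Next, $D_{ij}^2$ and $D_{kl}^2$ are independent unless the two pairs share an index. In that case, their covariance is at most $\E D_{ij}^2$, because both lie in $[0,1]$. The pairs containing a given index have total weight $2/n$ or $2/m$, so those sharing an index with $(i,j)$ have total weight at most $4\tau$. Therefore,
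$$\Var(S)\le4\tau\sum_{(i,j)\in\mathcal I}w_{ij}\,\E D_{ij}^2=4\tau\Theta^2.$$
If $\Theta>0$, we have $|\sqrt S-\Theta|\le|S-\Theta^2|/\Theta$, and if $\Theta=0$, we have $S=0$ almost surely. In both cases,
\begin{equation}\label{second}
\E\big(\sqrt S-\Theta\big)^2\le4\tau.
\end{equation}
By \eqref{first}, \eqref{second} and Minkowski's inequality, $\E(\sqrt T-\Theta)^2\le(2+1/\sqrt2)^2\tau\le9\tau$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{lower}]
Since $\Theta$ is symmetric in $F$ and $G$, we may assume that $n\le m$, so that $\lambda\le4/n$. Put $\eta=1-\alpha-\zeta$, and define $t\in(0,1)$ by $nt^2=\log(1+\eta^2)$. Take any distributions $P_0$ on $A_0$ and $P_1$ on $A_1$, and let
$$F=\frac{1+t}2P_0+\frac{1-t}2P_1,\qquad G=\frac12P_0+\frac12P_1.$$

For ${\bf u},{\bf v}\in A_0$, the ball $\B=\B({\bf u},{\bf v})$ does not meet $A_1$, and so $F(\B)-G(\B)=tP_0(\B)/2$. If ${\bf Z}_1,{\bf Z}_2,{\bf Z}_3\stackrel{iid}{\sim}P_0$, then by symmetry,
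$$\E P_0(\B({\bf Z}_1,{\bf Z}_2))=\P\{\rho({\bf Z}_3,{\bf Z}_1)\le\rho({\bf Z}_2,{\bf Z}_1)\}\ge1/2.$$
Using $F\ge P_0/2$, $G\ge P_0/2$ and then Jensen's inequality, we get
$$\Theta^2\ge\Big(\frac14+\frac14\Big)\frac{t^2}4\,\E\big[\{P_0(\B({\bf Z}_1,{\bf Z}_2))\}^2\big]\ge\frac{t^2}{32}\ge c_0(\alpha,\zeta)\lambda.$$
Thus $(F,G)\in\mathcal F(c\lambda)$ for all $0<c<c_0(\alpha,\zeta)$.

The likelihood ratio of $\P_{F,G}$ with respect to $\P_{G,G}$ is $L=\prod_{i=1}^n(dF/dG)({\bf X}_i)$. Under $\P_{G,G}$, its factors are independent and take the values $1\pm t$ with equal probabilities. So $L$ has mean $1$ and variance $(1+t^2)^n-1\le e^{nt^2}-1=\eta^2$. Hence any level $\alpha$ test $\phi$ satisfies
$$\P_{F,G}(\phi=1)=\E_{G,G}(\phi L)\le\alpha+\E_{G,G}|L-1|\le\alpha+\eta=1-\zeta,$$
and its type II error rate at $(F,G)$ is at least $\zeta$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{upper}]
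By Lemma~\ref{cutoff}, $T\le c_{1-\alpha}$ implies that $\Theta-\sqrt T\ge\Theta-\sqrt{\tau/\alpha}>0$. By Markov's inequality and Lemma~\ref{root}, this has probability at most $9\tau/(\Theta-\sqrt{\tau/\alpha})^2$, which proves \eqref{power}.

For $n,m\ge3$, we have $\tau\le3/n+3/m\le3\lambda$. So, if $\Theta^2>c\lambda$ with $c>C_0(\alpha,\zeta)$, then $\Theta/\sqrt\tau>1/\sqrt\alpha+3/\sqrt\zeta$. Hence \eqref{power} applies, and its right side is at most $\zeta$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{shrink}]
Since $\Theta^2/\tau\ge\Theta^2/(3\lambda)\to\infty$, the bound \eqref{power} eventually applies and tends to zero.
\end{proof}

\end{document}
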